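# Cellular motivic spectra from formal groups: higher-dimensional fields and integral coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoric identified $\ell$-complete cellular motivic spectra over $\mathbb C$ with ind-coherent sheaves on a spectral stack of formal groups. We extend this in two directions. First, we reconstruct the completed cellular category of a field from Galois data in cohomological dimension at most $5$ at the prime $2$, and at most $\max(7,2\ell-3)$ at an odd prime $\ell$. Second, over algebraically closed fields we remove the completion.

## 1. Introduction

Let $\mathcal X=\tau_{\ge0}(\mathcal M^{\rm or}_{\rm FG})$ be the connective cover of the moduli stack of oriented formal groups, with its line bundle $\omega$. For a prestack with a line bundle $\omega$, let $\operatorname{IndCoh}$ denote the ind-completion of the thick subcategory of $\operatorname{QCoh}$ generated by the powers of $\omega$. The main theorem of Gregoric [G], which builds on [GIKR] and [P], is a symmetric monoidal equivalence
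$$
\mathrm{SH}(\mathbb C)^{{\rm cell},\wedge}_\ell\simeq \operatorname{IndCoh}(\mathcal X)^\wedge_\ell,\qquad S^{a,b}\leftrightarrow\Sigma^{a-2b}\omega^{-b}.\tag{1}
$$

### Previous results

*Other fields.* Burklund, Hahn and Senger [BHS] asked for such a reconstruction over a general field in terms of its Galois group, and gave one over $\mathbb R$. The strongest general result I know is due to Bachmann, Burklund and Xu [BBX]. They reconstruct the completed cellular category from the Galois group and cyclotomic character for fields of small cohomological dimension ("say $\le2$", in their words).

Their method recovers algebraic cobordism, or its Adams summand, as a Postnikov truncation of its étale version. Even for the Adams summand, this truncation property fails for function fields of dimension at least $\ell$ over $\mathbb C$. In weight zero, the étale theory has classes from $H^\ell(k,\pi_{2\ell-2})$ in degree $\ell-2\ge0$. These are not motivic, because $H^\ell(k,\mathbb Z(\ell-1))=0$.

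*Integral coefficients.* Without completion, (1) is false. Levine [L] identified the weight-zero part over algebraically closed fields of characteristic zero. The heart of the Chow $t$-structure is determined in [BKWX], and [HP] constructs a realization functor to synthetic spectra.

### New results

Write $G_k$ for the absolute Galois group of $k$, and $\mathcal S(k)$ for the $(\ell,\eta)$-completion of $\mathrm{SH}(k)^{\rm cell}$. Put
$$
d(2)=5,\qquad d(\ell)=\max(7,\,2\ell-3)\quad(\ell\text{ odd}).
$$

**Theorem A.** *Let $k$ be a field of characteristic $\ne\ell$ with $\operatorname{cd}_\ell k\le d(\ell)$. Let $k_0\subset k$ be a perfect subfield that is algebraically closed in $k$. Let $B(G_k)$ be the $\mathbb E_\infty$-algebra in $\mathcal S(k_0)$ constructed in §3 from the homomorphism $G_k\to G_{k_0}$.*

*(a) There is a symmetric monoidal equivalence*
$$\mathcal S(k)\simeq\operatorname{Mod}_{B(G_k)}(\mathcal S(k_0)).$$

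*(b) If $k_0$ is algebraically closed, then $B(G_k)$ is constructed inside $\operatorname{IndCoh}(\mathcal X)^\wedge_\ell$ from the profinite group $G_k$ alone, and*
$$
\mathrm{SH}(k)^{{\rm cell},\wedge}_\ell\simeq\operatorname{Mod}_{B(G_k)}\big(\operatorname{IndCoh}(\mathcal X)^\wedge_\ell\big).
$$

One may always take $k_0$ to be the algebraic closure of the prime field in $k$. Part (b) covers the function field of every complex variety of dimension at most $5$ at every prime. In dimension $n$ it covers every odd prime $\ell\ge(n+3)/2$.

Tensoring $B(G_k)$ with $\mathrm{KGL}$ recovers the $\mathbb E_\infty$-ring $K(k)^\wedge_\ell$. In this range, that is a Galois-theoretic construction of $K$-theory of the kind Carlsson asked for [C].

The proof does not truncate Galois cochains. It imitates the presentation of Milnor $K$-theory: we start with the cochains on a torus and attach $\mathbb E_\infty$-cells to impose the relations that hold in Galois cochains.

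For the second theorem, consider the graded $\mathbb E_\infty$-ring of [G],
$$
R^w=\Gamma(\mathcal X,\Sigma^{2w}\omega^w)=\operatorname{Tot}\tau_{\ge2w}\mathrm{MP}^{\otimes\bullet+1}.
$$
Its rationalization is $\mathbb Q[\tau]$, with $\tau$ in weight $-1$. Let $N_k$ be the graded $\mathbb E_\infty$-algebra of rational motivic cochains. Thus $N_k^{-n}=R\Gamma(k,\mathbb Q(n))$ for $n\ge0$, and $N_k$ vanishes in positive weights.

**Theorem B.** *Let $k$ be algebraically closed, and invert its exponential characteristic throughout. Put*
$$
R_k=R\times_{\mathbb Q[\tau]}N_k,
$$
*where $N_k\to\mathbb Q\to\mathbb Q[\tau]$ is the augmentation followed by the unit. There are symmetric monoidal equivalences*
$$
\mathrm{SH}(k)^{\rm cell}\simeq\operatorname{Mod}_{R_k}(\mathrm{Sp}^{\rm gr})\simeq\operatorname{IndCoh}(\mathcal X_k).
$$
*Here $\mathcal X_k$ is the pushout of prestacks*
$$
\mathcal X\longleftarrow\mathcal X_{\mathbb Q}\longrightarrow\Big[\operatorname{Spec}\Big(\bigoplus_{n\ge0} N_k^{-n}[2n]\Big)\Big/\mathbb G_m\Big].
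$$
*The right arrow is the map to $B\mathbb G_{m,\mathbb Q}$ classifying $\omega$, followed by the zero section.*

In characteristic zero nothing is inverted. No Beilinson–Soulé vanishing is assumed. Completing at $\ell$ returns (1). For $k=\overline{\mathbb F}_p$ we have $N_k=\mathbb Q$, so the model is purely topological.

**Scope.** I do not prove Galois reconstruction for all fields, and I do not know whether $d(\ell)$ is optimal. When $k_0$ is not algebraically closed, Theorem A(a) is relative to $k_0$ and in general uses more than the $\ell$-adic cyclotomic character. It therefore does not subsume [BBX].

## 2. Conventions and quoted results

A cellular spectrum $X$ is *$j$-connective* if $\pi_{a,b}X=0$ for $a-b<j$. Its *$j$-line* is $\bigoplus_b\pi_{b+j,b}X$. Write $H=H\mathbb F_\ell$ and
$$H^{a,n}(X)=\pi_{-a,-n}(H\otimes X).$$
We say $X$ has *level $\ge s$* if $H^{*,n}(X)=0$ for $n<s$. For example, $S^{-a,-s}$ has level $\ge s$.

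In §§3–5, spectra are $\ell$-local, and tensor products and colimits in $\mathcal S(k_0)$ are completed. We use the following results, for any field $L$ of characteristic $\ne\ell$.

**(I1)** [M] The sphere is connective, with $0$-line $K^{MW}_*(L)$. Consequently connectivity is additive under tensor products, and is preserved by colimits and by completion.

**(I2)** [Ho, V] The spectrum $H\mathbb Z_{(\ell)}$ is cellular. For $n\ge0$,
$$R\Gamma(L,\mathbb Z/\ell^r(n))\simeq\tau^{\le n}R\Gamma(G_L,\mu_{\ell^r}^{\otimes n}).$$
Its cohomology in degree $n$ is $K^M_n(L)/\ell^r$. Motivic cohomology vanishes for $n<0$.

**(I3)** [RSØ, Theorems 2.12 and 3.50] The slices of the $\ell$-local sphere are
$$s_i\mathbf 1=\bigoplus_f\Sigma^{2i-f,i}H(\mathrm{Ext}^{f,2i}),$$
where $\mathrm{Ext}$ is the $\ell$-local Adams–Novikov $E_2$-page. Moreover $\lim_q\mathbf 1/f_q\mathbf 1\simeq\mathbf 1^\wedge_\eta$. The slice tower commutes with extension of a perfect base field.

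**(I4)** [R] One has $\mathrm{Ext}^{*,0}=\mathbb Z_{(\ell)}$, concentrated in $f=0$. For $i>0$ the group $\mathrm{Ext}^{f,2i}$ is finite, and it vanishes unless $(\ell-1)\mid i$ and $1\le f\le i/(\ell-1)$. At $\ell=3$, $\mathrm{Ext}^{2,8}=0$.

**(I5)** [MNN, Proposition 5.29] Let $u^*:\mathcal C\to\mathcal D$ be a symmetric monoidal left adjoint between rigidly compactly generated stable categories, whose image generates $\mathcal D$. Then $u_*$ satisfies the projection formula, and $\mathcal D\simeq\operatorname{Mod}_{u_*\mathbf 1}(\mathcal C)$.

**(I6)** [G, GIKR, P, BBX] The equivalence (1) holds over every algebraically closed field of characteristic $\ne\ell$.

**Lemma 1 (Hurewicz).** *Let $X\in\mathcal S(k_0)$ be bounded below. Then $X$ is $j$-connective if and only if $H\otimes X$ is. In that case $X\to H\otimes X$ is surjective on $j$-lines.*

*Proof.* Suppose $X$ is $j$-connective with $j$-line $M$. By (I1) and (I2), $H\otimes X$ is $j$-connective with $j$-line $M/(\ell,\eta)$.

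Suppose this quotient vanishes. The $j$-line $M/\eta$ of $X/\eta$ is then degreewise derived $\ell$-complete and $\ell$-divisible, hence zero. So $\eta$ is surjective on $M$. Since $X$ is $\eta$-complete, the inverse limit of $M$ along $\eta$ vanishes, and therefore $M=0$. Induction on $j$ finishes the proof. ∎

In particular, $H$ detects equivalences between connective objects.

## 3. The construction

Let $p:Y\to\operatorname{Spec}k_0$ be a cofiltered limit of smooth affine $k_0$-schemes. For $E\in\mathrm{SH}(k_0)$, let $A(Y;E)\in\mathcal S(k_0)$ be the completed cellularization of $p_*p^*E$. Put $A(Y)=A(Y;\mathbf 1)$, an $\mathbb E_\infty$-algebra.

For cellular $E$ we have $A(Y;E)=E\otimes A(Y)$. In particular, $H^{a,n}(A(Y))$ is the motivic cohomology of $Y$. By (I5),
$$
\mathcal S(k)\simeq\operatorname{Mod}_{A(k)}(\mathcal S(k_0)).\tag{2}
$$
So the task is to reconstruct the algebra $A(k)$.

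**Galois cochains.** Put $\Pi=G_{k_0}$. A profinite group $G$ over $\Pi$ acts on $\operatorname{Spec}\bar k_0$. Using the nerve of the action groupoid, define
$$
C(G)=\operatorname{Tot}A(\operatorname{Spec}\bar k_0\times G^\bullet).
$$
If $k_0=\bar k_0$, this is the algebra of continuous cochains on $G$ with coefficients in the unit.

Let $\tilde Y\to Y$ be a pro-étale $G$-torsor. Suppose it has an equivariant map $\tilde Y\to\operatorname{Spec}\bar k_0$ that induces an equivalence on $A$. The Čech nerve then gives a natural algebra map
$$
A(Y)\to\operatorname{Tot}A(\tilde Y\times G^\bullet)\simeq C(G).\tag{3}
$$
By Lemma 1, this applies in two cases.

* The torsor $\operatorname{Spec}k^{\rm sep}\to\operatorname{Spec}k$, by (I2).
* For a torsion-free abelian group $V$, the torsor
$$\operatorname{Spec}\bar k_0[V[1/\ell]]\to D_V:=\operatorname{Spec}k_0[V],$$
whose group is $\Pi_V=\operatorname{Hom}(V,\mathbb Z_\ell(1))\rtimes\Pi$.

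For the second case, $A(D_V)$ is connective, and its motivic cohomology has a natural filtration with quotients
$$
\textstyle\bigwedge^s(V/\ell)\otimes H^{*-s,*-s}(k_0).\tag{4}
$$
Both facts are standard for split tori and pass to filtered colimits. Apply them over $\bar k_0$ to $V[1/\ell]$, whose reduction modulo $\ell$ vanishes.

Put $\Lambda=A(\mathbb G_m)$, which is additively $\mathbf 1\oplus S^{-1,-1}$. A continuous cocycle $x\in Z^1(G,\mathbb Z_\ell(1))$ is a homomorphism $G\to\Pi_{\mathbb Z}$ over $\Pi$. It therefore defines an algebra map
$$c_x:\Lambda\to C(\Pi_{\mathbb Z})\to C(G).$$

**Killing classes.** Let $P\to C$ be an algebra map. A family of homotopy classes of its fibre gives a map $K\to\operatorname{fib}(P\to C)$ from a sum of spheres. To *kill* these classes is to replace $P$ by
$$P'=P\otimes_{\operatorname{Sym}K}\mathbf 1.$$
An algebra map $P'\to C$ under $P$ is the same as a nullhomotopy of $K\to P\to C$. So $P'$ comes with a map to $C$.

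**Definition of $B(G)$.** Let $G=G_k$ and $C=C(G)$. Put $m=2$ if $\ell=2$, and $m=\max(3,\ell-2)$ otherwise.

* **Step 0.** Choose cocycles $x_i\in Z^1(G,\mathbb Z_\ell(1))$ whose classes form a basis of $H^1(G,\mu_\ell)/H^1(\Pi,\mu_\ell)$. They exist by Kummer theory. Let $P=\bigotimes_i\Lambda$, mapping to $C$ by the $c_{x_i}$.
* **Step 1.** For $s=2,\dots,m-1$, and for each $s$ for $a=s,s-1,\dots,2$, kill lifts of an $\mathbb F_\ell$-basis of $\big(\pi_{-a,-s}\operatorname{fib}(P\to C)\big)/\ell$. This step is empty for $\ell=2$.
* **Step 2.** For $j=0,1,2,\dots$, kill all elements of the groups $\pi_{j-s,-s}\operatorname{fib}(P\to C)$ with $s\ge m$.

Let $B(G)$ be the colimit. Given $k_0$, this recipe uses only $G\to\Pi$. We will show that $B(G)\simeq A(k)$ for every choice made in it.

## 4. Comparing motivic and Galois cochains

From now on write $A=A(k)$. The map $G\to\Pi$ is surjective, because $k_0$ is algebraically closed in $k$.

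**Lemma 2.** *Each $c_x:\Lambda\to C$ lifts to an algebra map $\Lambda\to A$. The lift can be chosen to send the coordinate class in $H^{1,1}(\mathbb G_m)$ to the class of $x$ in $H^{1,1}(k)=H^1(G,\mu_\ell)$.*

*Proof.* Let $Z=Z^1(G,\mathbb Z_\ell(1))$, a torsion-free group. A compatible system $u=(u_n)$ of $\ell^n$-th roots of an element $u_0\in k^\times$ has a Kummer cocycle $\kappa(u)\in Z$.

Every element of $Z/\ell$ is represented by some $\kappa(u)$. Indeed, first choose $u_0$ with the required class in $H^1(G,\mu_\ell)$. Then multiply $u$ by a system of roots of unity to correct the coboundary.

Choose systems $u$ whose cocycles form a basis of $Z/\ell$, and let $V$ be the free abelian group on them. They define a map $\operatorname{Spec}k\to D_V$, covered by an equivariant map of the torsors above. The homomorphism $G\to\Pi_V$ factors through the tautological map $G\to\Pi_Z$. Naturality of (3) thus gives a diagram of algebras over $C$:
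$$
\Lambda=A(D_{\mathbb Z})\xrightarrow{\ x\ }A(D_Z)\longleftarrow A(D_V)\longrightarrow A .
$$
The middle arrow is an equivalence by (4) and Lemma 1. Inverting it gives the lift. The assertion about $H^{1,1}$ follows from $V/\ell\cong Z/\ell$. ∎

For a motivic spectrum $E$, put
$$
F(E)=\operatorname{fib}\big(A(k;E)\to\operatorname{Tot}A(\operatorname{Spec}k^{\rm sep}\times G^\bullet;E)\big).
$$
Write $F=F(\mathbf 1)=\operatorname{fib}(A\to C)$.

**Lemma 3.** *For $s\ge0$, the spectrum $\operatorname{map}(S^{0,-s},F)$ has a finite filtration. One layer is $\operatorname{map}(S^{0,-s},F(H\mathbb Z))$, which has homotopy only in degrees $\le-s-2$. The other layers are*
$$
\Sigma^{2i-f-1}\,\tau^{>s+i}R\Gamma\big(G,\mathrm{Ext}^{f,2i}(s+i)\big),\qquad i,f\ge1.\tag{5}
$$

*Proof.* We first show that $A(Y)\simeq\lim_qA(Y;\mathbf 1/f_q\mathbf 1)$ for each scheme $Y$ in the definition of $F$. This may be checked modulo $(\ell,\eta)$, where the completions disappear. For the spectrum of a field it is (I3).

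Over $k^{\rm sep}$, (I2) and (I4) give $\pi_{a,b}(s_i\mathbf 1/\ell)=0$ for $a<i$. By (I3), it follows that $\pi_{a,b}(f_q\mathbf 1/(\ell,\eta))=0$ for $a<q$. For $Y=\operatorname{Spec}k^{\rm sep}\times G^n$, the corresponding groups consist of locally constant functions from $G^n$ to these groups. They vanish in the same range, which proves convergence for $Y$.

Hence $F=\lim_qF(\mathbf 1/f_q\mathbf 1)$. For a finite abelian $\ell$-group $M$ and $n\ge0$, (I2) identifies the weight $-n$ part of $F(HM)$ with
$$\operatorname{fib}\big(\tau^{\le n}R\Gamma(G,M(n))\to R\Gamma(G,M(n))\big)=\Sigma^{-1}\tau^{>n}R\Gamma(G,M(n)).$$
This gives (5). Taking the limit over $M=\mathbb Z/\ell^r$ gives the assertion about $H\mathbb Z$. The filtration is finite because (5) vanishes once $s+i\ge\operatorname{cd}_\ell k$. ∎

The next lemma is the only place where the value of $d(\ell)$ is used.

**Lemma 4.** *If $s\ge2$, $c\ge-s$ and $\pi_{c,-s}F\ne0$, then $s<m$ and $c\ge-1$.*

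*Proof.* By Lemma 3 there are $i,f\ge1$ and an integer $t$ such that
$$
\mathrm{Ext}^{f,2i}\neq0,\qquad s+i<t\le d(\ell),\qquad c=2i-f-1-t .
$$
Then $-s\le c\le i-f-s-2$, so $i\ge f+2\ge3$. Now apply (I4).

* If $\ell=2$, then $t\ge s+i+1\ge6$, which is impossible.
* If $\ell=3$, then $i\ge4$. The bound $t\le7$ forces $(s,i,t)=(2,4,7)$. Since $\mathrm{Ext}^{2,8}=0$, we get $f=1$ and $c=-1$.
* If $\ell\ge5$, then $i\ge\ell-1$ and $t\le2\ell-3$, so $s\le\ell-3$. Also $2i-f\ge2i-i/(\ell-1)\ge2\ell-3\ge t$, so $c\ge-1$. ∎

## 5. Proof of Theorem A

We lift each stage $P\to C$ of the construction to an algebra map $P\to A$, and follow $Q=\operatorname{fib}(P\to A)$. There is a fibre sequence
$$
Q\to\operatorname{fib}(P\to C)\to F.\tag{6}
$$

### The effect of killing classes

Suppose the classes $K\to\operatorname{fib}(P\to C)$ to be killed lift to $Q$. The lift extends $P\to A$ to a map $P'\to A$ over $C$. Writing $J=\operatorname{fib}(P\to P')$ and $Q'=\operatorname{fib}(P'\to A)$, we get a cofibre sequence
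$$
J\to Q\to Q'.\tag{7}
$$

The algebra $P'$ has an exhaustive increasing filtration with quotients $P\otimes\operatorname{Sym}^r(\Sigma K)$, $r\ge0$. To see this, form the defining pushout in filtered algebras, with $P$ in filtration $0$ and $K$ in filtration $1$. Thus $J$ is filtered with quotients
$$
\Sigma^{-1}P\otimes\operatorname{Sym}^r(\Sigma K),\qquad r\ge1,
$$
and the lift $K\to Q$ factors as $K\to P\otimes K\to J\to Q$.

By induction, every $P$ in the construction is connective and $P/\mathbf 1$ has level $\ge1$. The filtration therefore gives:

**(∗)** Suppose $K$ is a sum of spheres $S^{j-n,-n}$ with $j\geq 0$ fixed and $n\ge s\ge1$. Then $J$ is $j$-connective of level $\ge s$, and the cofibre of $K\to J$ has level $\ge s+1$.

### Step 0

Lemma 2 gives a map $P=\bigotimes_i\Lambda\to A$ over $C$. The module $H^{*,*}(P)$ is free over $H^{*,*}(k_0)$ on the square-free monomials in the coordinate classes.

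We have $\mu_\ell(k_0)=\mu_\ell(k)$, and $H^1(\Pi,\mu_\ell)$ injects into $H^1(G,\mu_\ell)$. By the choice of the $x_i$, the map $H^{*,n}(P)\to H^{*,n}(A)$ is thus bijective for $n\le1$.

Both sides vanish in bidegrees $(a,n)$ with $a>n$. The map is surjective for $a=n$, because Milnor $K$-theory is generated in degree one. By Lemma 1, **$Q$ is connective of level $\ge2$.**

### Step 1

Here $\ell$ is odd. Suppose that at the start of round $s$, where $2\le s<m$, the object $Q$ is connective of level $\ge s$. We show that the map to $A$ extends through the round, and that afterwards $Q$ is connective of level $\ge s+1$.

**Claim 1.** *At the start of the round, $H^{a,s}(Q)=0$ for $a\le1$.*

Let $\rho=[k_0(\mu_\ell):k_0]=[k(\mu_\ell):k]$, and let $\theta$ generate $H^{0,\rho}(k_0)$. Put
$$h^{a,n}(X)=\pi_{-a,-n}(H/\theta\otimes X).$$
For $L=k_0$ or $k$, (I2) shows that $h^{a,n}(A(L))$ equals $H^a(L,\mu_\ell^{\otimes n})$ when $n-\rho<a\le n$, and is zero otherwise. For $n>0$ it follows that:

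* $h^{a,n}(\mathbf 1)=h^{a,n}(A)=0$ for $a\le0$;
* $h^{1,n}(\mathbf 1)\to h^{1,n}(A)$ is injective, since inflation is injective on $H^1$.

Hence $h^{a,s}(A/\mathbf 1)=0$ for $a\le0$.

Next, $P/\mathbf 1$ is built by extensions and filtered colimits from nonempty tensor products of copies of $S^{-1,-1}$ and of objects $\operatorname{Sym}^r(\Sigma K)$, $r\geq1$, from earlier rounds. Each such $\Sigma K$ is a sum of spheres $S^{-b,-n}$ with $b\ge1$ and $2\le n<s$.

A product involving some $r\ge\ell$ has level $\ge2\ell>s$, so it contributes nothing to $h^{*,s}$. For $r<\ell$, the functor $\operatorname{Sym}^r$ is a retract of the $r$-th tensor power. Every remaining product is therefore a retract of a sum of spheres $S^{-b,-n}$ with $b\ge1$. Moreover $b\ge2$ when $n\ge s$, since at least two factors are then needed.

For such a sphere, $h^{a,s}=h^{a-b,s-n}(\mathbf 1)$ vanishes for $a\le1$. So $h^{a,s}(P/\mathbf 1)=0$ for $a\le1$.

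The fibre sequence $Q\to P/\mathbf 1\to A/\mathbf 1$ now gives $h^{a,s}(Q)=0$ for $a\le1$. Since $Q$ has level $\ge s$, we have $h^{*,s}(Q)=H^{*,s}(Q)$. This proves Claim 1.

Thus $H^{*,s}(Q)$ starts out concentrated in degrees $[2,s]$. Suppose inductively that it is concentrated in degrees $[2,a]$, with $2\le a\le s$.

**Claim 2.** *There are natural isomorphisms*
$$(\pi_{-a,-s}Q)/\ell\cong H^{a,s}(Q),\qquad \pi_{-a,-s}Q\cong\pi_{-a,-s}\operatorname{fib}(P\to C).$$

By (I4), the positive slices of the sphere are $(\ell-2)$-connective. By (I3), so is the fibre of $\mathbf 1\to H\mathbb Z$ in $\mathcal S(k_0)$. Since $Q$ is connective and $s-a\le m-3<\ell-2$, we get
$$
\pi_{-a,-s}Q\cong\pi_{-a,-s}(H\mathbb Z\otimes Q).\tag{8}
$$
The spectrum $\operatorname{map}(S^{0,-s},H\mathbb Z\otimes Q)$ is $\ell$-complete, and its reduction modulo $\ell$ is $(-a)$-connective. So it is itself $(-a)$-connective, and its $\pi_{-a}$ modulo $\ell$ is $H^{a,s}(Q)$. This is the first isomorphism.

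For the second, use (6). The map is surjective because $\pi_{-a,-s}F=0$ by Lemma 4. Its kernel is the image on $\pi_{1-a,-s}$ of the composite $F\to A\to\Sigma Q$.

By (8), it suffices to show that this image vanishes in $\Sigma H\mathbb Z\otimes Q$. The map to that object factors as
$$F\to F(H\mathbb Z)\to H\mathbb Z\otimes A\to\Sigma H\mathbb Z\otimes Q,$$
and $\pi_{1-a,-s}F(H\mathbb Z)=0$ by Lemma 3. This proves Claim 2.

By Claim 2, the classes killed at stage $(s,a)$ lift to a map $K\to Q$. The group $H^{*,s}(K)$ is concentrated in degree $a$ and maps isomorphically onto $H^{a,s}(Q)$. By (∗) and (7), $Q'$ is connective of level $\ge s$, and $H^{*,s}(Q')$ is concentrated in degrees $[2,a-1]$.

After the stage $a=2$, the level is $\ge s+1$. So at the end of Step 1, **$Q$ is connective of level $\ge m$.** For $\ell=2$ this already held after Step 0.

### Step 2

Suppose that $Q$ is $j$-connective of level $\ge m$. By Lemma 4 and (6),
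$$\pi_{j-s,-s}Q\cong\pi_{j-s,-s}\operatorname{fib}(P\to C)\qquad(s\ge m).$$
So the classes killed at stage $j$ lift to a map $K\to Q$ that hits all of these groups.

The map $H\otimes K\to H\otimes Q$ is then surjective on $j$-lines. For $s\ge m$ this follows from Lemma 1, and for $s<m$ the target vanishes. By (∗), (7) and Lemma 1, $Q'$ is $(j+1)$-connective of level $\ge m$.

In the colimit, the fibre of $B(G)\to A$ is $j$-connective for every $j$, hence zero. Together with (2), this proves (a).

### Proof of (b)

Let $k_0=\bar k_0$, and identify $\mathbb Z_\ell(1)$ with $\mathbb Z_\ell$. By (I6), $\mathcal S(k_0)$ is the $\eta$-complete part of $\operatorname{IndCoh}(\mathcal X)^\wedge_\ell$. The algebra $C(G)$ is defined there from $G$ alone. It remains to describe the algebra map $\Lambda\to C(\mathbb Z_\ell)$ without algebraic geometry.

We have $R\Gamma(\mathbb G_m,\mathbb Z/\ell^r(n))=\tau^{\le n}R\Gamma(\mathbb Z_\ell,\mu_{\ell^r}^{\otimes n})$. So the proof of Lemma 3 applies to $\mathbb G_m$ and its Kummer cover, and all the layers (5) vanish. Hence $\Lambda\to C(\mathbb Z_\ell)$ is an equivalence on mapping spaces out of $S^{-s,-s}$, for all $s\ge0$.

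The subcategory generated under colimits by these spheres contains $\Lambda$ and the unit, and is closed under tensor products. Its coreflection is therefore lax symmetric monoidal, and $\Lambda$ is the coreflection of $C(\mathbb Z_\ell)$ as an algebra. This is the required description.

Finally, the $\ell$-complete sphere over $k$ already has the same homotopy groups as its $\eta$-completion. For odd $\ell$, this holds because $\sqrt{-1}\in k$ makes $\eta$ vanish $\ell$-locally. For $\ell=2$ it is [BH, Theorem 5.1], which asserts this whenever $\operatorname{vcd}_2k<\infty$. So $A(k)$ is also the $\ell$-completion of the algebra in (I5), and (2) holds with $\ell$-completion alone. ∎

## 6. Proof of Theorem B

We use an arithmetic fracture square, whose gluing map we determine by a weight argument. All products below run over primes $\ell\ne\operatorname{char}k$.

### Reduction to the gluing map

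Following [BBX, §2.1], we grade by $\mathbb S=\Omega^\infty S$, the free grouplike $\mathbb E_\infty$-space on a point. An invertible object of a presentably symmetric monoidal stable category determines a symmetric monoidal functor from $\mathbb S$-graded spectra.

Apply this to $S^{0,1}$. By (I5), $\mathrm{SH}(k)^{\rm cell}$ is the category of modules over an $\mathbb S$-graded $\mathbb E_\infty$-ring $\Gamma$, with $\Gamma^w=\operatorname{map}(S^{0,w},\mathbf 1)$.

We regard $\mathbb Z$-graded rings as $\mathbb S$-graded by pullback along $\mathbb S\to\mathbb Z$. This preserves limits and, by (I5), does not change the category of modules. It therefore suffices to prove $\Gamma\simeq R_k$.

By (I6), $\prod_\ell\Gamma^\wedge_\ell\simeq\widehat R:=\prod_\ell R^\wedge_\ell$. For $w\le0$, $R^w$ is the sphere. For $w>0$, its homotopy groups are finite, by finiteness of the positive stable stems and of the Adams–Novikov $E_2$-page in each positive internal degree. Thus
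$$\widehat R_{\mathbb Q}=\mathbb A[\tau],\qquad \mathbb A=\mathbb Q\otimes\prod_\ell\mathbb Z_\ell .$$

Since $k$ is not formally real, $\mathbf 1_{\mathbb Q}=H\mathbb Q$ [CD, §16]. The symmetry of $\mathbb Q(1)$ is trivial, so $\Gamma_{\mathbb Q}=N_k$. The components of $\mathbb S$ are rationally acyclic, so pullback of gradings is fully faithful on rational algebras. The fracture square therefore reads
$$
\Gamma\simeq\widehat R\times_{\mathbb A[\tau]}N_k\tag{9}
$$
for some map $\varphi:N_k\to\mathbb A[\tau]$ of $\mathbb Z$-graded rational $\mathbb E_\infty$-algebras.

**Lemma 5.** *The map $\varphi$ is homotopic to the augmentation followed by the unit.*

*Proof.* The map $\varphi$ is natural in $k$, so it commutes up to homotopy with each $\sigma\in\operatorname{Aut}(k)$. By (I3), $\pi_{0,-n}\mathbf 1^\wedge_\ell\cong H^0(k,\mathbb Z_\ell(n))$. Thus $\sigma$ acts on $\mathbb A\tau^n$ by $\chi(\sigma)^n$, where $\chi$ is the cyclotomic character.

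Model rational $\mathbb E_\infty$-algebras by commutative differential graded algebras. Choose a Sullivan minimal model $(\operatorname{Sym}V,d)$ of $N_k$. Here $V=\bigoplus_{n\ge1}V_n$, with $V_n$ in weight $-n$, and
$$dV_n\subset\operatorname{Sym}^{\ge2}(V_{<n}).$$
Such a model is built by induction on $n$, with no condition on cohomological degrees. The space $V$ is the cohomology of the derived indecomposables of $N_k$. It is therefore functorial and commutes with filtered colimits of fields.

Represent $\varphi$ by a strict map. We show by induction on $n$ that $\varphi(V_n)=0$. Suppose that $\varphi(V_{<n})=0$.

First, every map homotopic to $\varphi$ agrees with it on $V_n$. Write a homotopy as
$$g_t+g'_t\,dt:\operatorname{Sym}V\to\mathbb A[\tau]\otimes\mathbb Q[t,dt],\qquad g_0=\varphi.$$
Then $g_t$ is multiplicative, $g'_t$ is a $g_t$-derivation, and $\partial_tg_t(v)=\pm g'_t(dv)$. If $g_t$ vanishes on $V_{<j}$, then $g'_t$ vanishes on $\operatorname{Sym}^{\ge2}(V_{<j})$, so $g_t$ is constant in $t$ on $V_j$. Induction on $j\le n$ proves the assertion.

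Apply this to the homotopic maps $\varphi$ and $\sigma^{-1}\varphi\sigma$. Since $\varphi$ kills the decomposables of weight $-n$, we obtain
$$\varphi(\sigma v)=\chi(\sigma)^n\varphi(v)\qquad(v\in V_n).$$

Each $v\in V_n$ comes from a finitely generated subfield $L\subset k$, so it is fixed by $\operatorname{Aut}(k/L)$. For every $\ell\neq\operatorname{char}k$, the $\ell$-adic cyclotomic character has infinite image on this group. Hence every $\mathbb Q_\ell$-component of $\varphi(v)$ vanishes. As $\mathbb A\subset\prod_\ell\mathbb Q_\ell$, we conclude that $\varphi(v)=0$. ∎

### Conclusion

By Lemma 5, $\varphi$ factors as $N_k\to\mathbb Q\to\mathbb Q[\tau]\to\mathbb A[\tau]$. Combining (9) with the fracture square of $R$ gives
$$
\Gamma\simeq\big(\widehat R\times_{\mathbb A[\tau]}\mathbb Q[\tau]\big)\times_{\mathbb Q[\tau]}N_k\simeq R\times_{\mathbb Q[\tau]}N_k=R_k .
$$
This proves the first equivalence.

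For the second, note that shifting weight $-n$ by $2n$ is a symmetric monoidal operation over $\mathbb Q$. So the quotient stack in the statement is defined. Normalize its tautological line bundle $\omega$ so that the sections of $\omega^{-n}$ are $N_k^{-n}[2n]$. The line bundles $\omega$ then glue to one on $\mathcal X_k$.

The functor $\operatorname{QCoh}$ takes pushouts of prestacks to pullbacks. The graded rings of sections of $\Sigma^{2w}\omega^w$ on the three pieces are $R$, $\mathbb Q[\tau]$ and $N_k$. The maps between them are those defining $R_k$. Hence the corresponding ring on $\mathcal X_k$ is $R_k$, and (I5) gives $\operatorname{IndCoh}(\mathcal X_k)\simeq\operatorname{Mod}_{R_k}(\mathrm{Sp}^{\rm gr})$. ∎

## References

* [BBX] T. Bachmann, R. Burklund, Z. Xu, *Motivic stable stems and Galois approximations of cellular motivic categories*, arXiv:2503.12060.
* [BH] T. Bachmann, M. Hopkins, *η-periodic motivic stable homotopy theory over fields*, arXiv:2005.06778.
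* [BHS] R. Burklund, J. Hahn, A. Senger, *Galois reconstruction of Artin–Tate ℝ-motivic spectra*, arXiv:2010.10325.
* [BKWX] T. Bachmann, H. J. Kong, G. Wang, Z. Xu, *The Chow t-structure on the ∞-category of motivic spectra*, Ann. of Math. 195 (2022).
* [C] G. Carlsson, *K-theoretic descent and a motivic Atiyah–Segal theorem*, arXiv:1003.3062.
* [CD] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.
* [G] R. Gregoric, *Moduli stack of oriented formal groups and cellular motivic spectra over ℂ*, arXiv:2111.15212.
* [GIKR] B. Gheorghe, D. Isaksen, A. Krause, N. Ricka, *ℂ-motivic modular forms*, J. Eur. Math. Soc. 24 (2022).
* [Ho] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. reine angew. Math. 702 (2015).
* [HP] P. Haine, P. Pstrągowski, *Spectral weight filtrations*, preprint, 2023.
* [L] M. Levine, *A comparison of motivic and classical stable homotopy theories*, J. Topol. 7 (2014).
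* [M] F. Morel, *𝔸¹-algebraic topology over a field*, Lecture Notes in Math. 2052, 2012.
* [MNN] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).
* [P] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).
* [R] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, 2nd ed., AMS Chelsea, 2004.
* [RSØ] O. Röndigs, M. Spitzweck, P. A. Østvær, *The first stable homotopy groups of motivic spheres*, Ann. of Math. 189 (2019).
* [V] V. Voevodsky, *On motivic cohomology with ℤ/l-coefficients*, Ann. of Math. 174 (2011).
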